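\documentclass[a4paper,12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\title{On covering cylinders, Nesterenko's criterion,\\ and two transference inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{definition}{Definition}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\renewcommand{\vec}[1]{\mathbf{#1}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\maketitle

\begin{abstract}
  \noindent
  We give a short proof of Nesterenko's theorem in its full quantitative form, which bounds from below the angle between a line and a rational subspace. Division with remainder shows that the integer translates of a certain thin cylinder cover the space. The theorem then follows from the fact that a set whose integer translates cover $\R^d$ has volume at least $1$. The argument treats all dimensions at once and needs neither Minkowski's nor Dirichlet's theorem. We also shorten German and Moshchevitin's proof of two transference inequalities due to Schmidt and Summerer.
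\end{abstract}

\section{Introduction}\label{sec:intro}

The starting point of this note is the paper \cite{GM} by German and Moshchevitin, in which a theorem of Nesterenko and two inequalities of Schmidt and Summerer are deduced from their \emph{empty cylinder lemma}.

Throughout, $n\geq2$ and $\theta_1,\ldots,\theta_n$ are fixed real numbers. For $\vec x=(x_0,\ldots,x_n)$ we write $F(\vec x)=x_0+\theta_1x_1+\ldots+\theta_nx_n$.

In 1985 Nesterenko \cite{N} considered the situation when, for a sufficiently dense sequence of values of $t$, there are integer points $\vec x$ of size at most $t$ with $t^{-\beta}\ll|F(\vec x)|\ll t^{-\alpha}$. He bounded from below the angle between $(1,\theta_1,\ldots,\theta_n)$ and any rational subspace of small enough dimension $d$. The precise statement is Theorem \ref{t:nesterenko} below. Its qualitative consequence
\begin{equation}\label{eq:criterion}
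  \dim_{\Q}(\Q+\Q\theta_1+\ldots+\Q\theta_n)\geq\frac{1+\beta}{1+\beta-\alpha}
\end{equation}
is known as \emph{Nesterenko's linear independence criterion}.

Nesterenko argued by induction on $d$. In 2003 his proof was simplified by Amoroso and Colmez (see the account in \cite{C}). In 2010 Fischler and Zudilin \cite{FZ} published a much shorter way to the criterion, based on Minkowski's convex body theorem. It was developed by Chantanasiri \cite{C} and Fischler \cite{F}, and Fischler and Rivoal \cite{FR} gave a version based on Dirichlet's pigeonhole principle. The simplest proof of the whole of Theorem \ref{t:nesterenko} that we know of is the one found in 2021 by German and Moshchevitin \cite{GM}. They first settle the case $d=1$. For $d\geq2$ they use Minkowski's theorem to choose an auxiliary integer point in the subspace, check that this point is large, apply the case $d=1$ to it, and compare its distances to two lines and to their complements.

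The other result reproved in \cite{GM} concerns Diophantine exponents.

\begin{definition}\label{def:exponents}
  Consider the two systems
  \begin{align}
    \max_{1\leq i\leq n}|x_0\theta_i-x_i|&\leq t^{-\gamma}, & 0<|x_0|&\leq t, \label{eq:sim} \\
    |F(\vec x)|&\leq t^{-\gamma}, & 0<\max_{1\leq i\leq n}|x_i|&\leq t. \label{eq:lin}
  \end{align}
  The \emph{regular exponents} $\lambda$ and $\omega$ are the suprema of those $\gamma$ for which \eqref{eq:sim}, respectively \eqref{eq:lin}, is soluble in integers for an unbounded set of $t$. Requiring solubility for all large $t$ gives the \emph{uniform exponents} $\hat\lambda$ and $\hat\omega$.
\end{definition}

In 2013 Schmidt and Summerer \cite{SS} proved that, for $1,\theta_1,\ldots,\theta_n$ linearly independent over $\Q$,
\begin{equation}\label{eq:SS}
  \hat\omega(1+\lambda)\leq1+\omega,\qquad
  \hat\lambda(1+\lambda^{-1})\leq1+\omega^{-1}.
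\end{equation}
We have cleared the denominators, so that infinite exponents are allowed, with $\infty^{-1}=0$. Other proofs were given in \cite{GM2013} and \cite{GM}.

Our main aim is to prove Theorem \ref{t:nesterenko} in a different and simpler way. The short proofs listed above test the given points $\vec x$ against an auxiliary point. We add them up instead. Their integer combinations turn out to be so well spread that the translates of a thin cylinder cover $\R^{n+1}$, and a single volume estimate completes the proof. There is no auxiliary point, no separate case $d=1$, and no need to assume that the height of the subspace is large.

The tools are classical. Successive division with remainder is the device behind Ostrowski's expansions \cite{O}, and projections of lattice coverings were studied by Kannan and Lov\'asz \cite{KL}. The duality between coverings and bodies free of lattice points is the inhomogeneous transference principle (see \cite{BL}), and in this sense our argument is dual to those of \cite{FZ} and \cite{GM}. We have not met it in the literature on Nesterenko's criterion. None of the cited results is used in the proofs.

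Section \ref{sec:covering} contains two lemmas on covering cylinders, and in Section \ref{sec:nesterenko} we deduce Nesterenko's theorem from them. In Section \ref{sec:SS} we give a short proof of \eqref{eq:SS}.

\section{Covering cylinder lemma}\label{sec:covering}

We mostly keep the notation of \cite{GM}. Let $\ell$ be the line spanned by $(1,\theta_1,\ldots,\theta_n)$, and let $\vec u$ be a unit vector in $\ell$. For $\vec x\in\R^{n+1}$ put
\[
  h(\vec x)=|\langle\vec u,\vec x\rangle|,\qquad
  r(\vec x)=|\vec x-\langle\vec u,\vec x\rangle\vec u|.
\]
These are the Euclidean distances from $\vec x$ to $\ell^\perp$ and to $\ell$. Decomposing two vectors along $\ell$ and $\ell^\perp$, we get
\begin{equation}\label{eq:product}
  \langle\vec v,\vec x\rangle=\pm h(\vec v)h(\vec x)+\rho,\qquad
  |\rho|\leq r(\vec v)r(\vec x).
\end{equation}
For a nonzero subspace $\cL$ defined over $\Q$, we write $\varphi(\cL)$ for the tangent of its angle with $\ell$, and $H(\cL)$ for the covolume of $\cL\cap\Z^{n+1}$. Note that $H(\cL)\geq1$, since $H(\cL)^2$ is the Gram determinant of linearly independent integer vectors.

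Given positive $s$ and $R$, let us call the cylinder
\[
  \cC(s,R)=\Big\{\,\vec y\in\R^{n+1}\ \Big|\ h(\vec y)\leq s,\ r(\vec y)\leq R\,\Big\}
\]
\emph{covering} if $\cC(s,R)+\Z^{n+1}=\R^{n+1}$. The first lemma produces covering cylinders, and the second one shows that they cannot be too small.

\begin{lemma}\label{l:covering}
  Let $\mu>1$, $s_0>0$. Suppose that for each $s\in(0,s_0]$ some $\vec x\in\Z^{n+1}$ satisfies
  \begin{equation}\label{eq:slope}
    0<h(\vec x)\leq s,\qquad
    r(\vec x)/h(\vec x)\leq s^{-\mu}.
  \end{equation}
  Then there is a $B>0$ such that $\cC(s,Bs^{1-\mu})$ is covering for each $s\in(0,s_0]$.
\end{lemma}

\begin{proof}
  Let $s\leq s_0$, let $\vec x$ satisfy \eqref{eq:slope}, and let $\vec y\in\cC(S,R)$. Dividing $\langle\vec u,\vec y\rangle$ by $\langle\vec u,\vec x\rangle$ with remainder, we find an integer $q$ with $|q|\leq S/h(\vec x)$ and $h(\vec y-q\vec x)\leq s$. Also $r(\vec y-q\vec x)\leq R+|q|r(\vec x)\leq R+Ss^{-\mu}$. Thus,
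  \begin{equation}\label{eq:division}
    \cC(S,R)\text{ is covering}\implies\cC(s,R+Ss^{-\mu})\text{ is covering}.
  \end{equation}
  A cylinder containing the unit cube is covering, so by \eqref{eq:division} some $\cC(s_0,R_0)$ is covering. Take $B$ so large that
  \[
    B(2s_0)^{1-\mu}\geq R_0,\qquad
    2^{1-\mu}B+2\leq B.
  \]
  By the first inequality, $\cC(s,Bs^{1-\mu})$ is covering for $s_0\leq s\leq2s_0$. By the second inequality and \eqref{eq:division} with $S=2s$, this property passes from $2s$ to $s$ whenever $s\leq s_0$. Hence it holds for all $s\in(0,s_0]$.
\end{proof}

\begin{lemma}\label{l:volume}
  If $\cC=\cC(s,R)$ is covering, then every subspace $\cL$ of dimension $d\geq1$ defined over $\Q$ satisfies
  \[
    2^dH(\cL)R^{d-1}\big(s+R\varphi(\cL)\big)\geq1.
  \]
\end{lemma}

\begin{proof}
  Choose an orthonormal basis $\vec e_1,\ldots,\vec e_d$ of $\cL$ with $\vec e_2,\ldots,\vec e_d\in\ell^\perp$. Then $r(\vec e_1)$ is the sine of the angle between $\ell$ and $\cL$, so $r(\vec e_1)\leq\varphi(\cL)$. For $\vec y\in\cC$ we get from \eqref{eq:product}
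  \begin{equation}\label{eq:box}
    |\langle\vec e_1,\vec y\rangle|\leq s+R\varphi(\cL),\qquad
    |\langle\vec e_i,\vec y\rangle|\leq R\quad(2\leq i\leq d).
  \end{equation}
  Let $E$ be the matrix with rows $\vec e_1,\ldots,\vec e_d$, and let $A$ be a matrix whose rows form a basis of $\cL\cap\Z^{n+1}$. Then $A=ME$ with $|\det M|=H(\cL)$. Since $A$ maps $\R^{n+1}$ onto $\R^d$ and $\Z^{n+1}$ into $\Z^d$, we have $A\cC+\Z^d=\R^d$. Therefore
  \[
    1\leq\vol(A\cC)=H(\cL)\vol(E\cC),
  \]
  and by \eqref{eq:box} the set $E\cC$ lies in a box of volume $2^dR^{d-1}(s+R\varphi(\cL))$.
\end{proof}

\section{Nesterenko's theorem}\label{sec:nesterenko}

We prove the theorem in the same generality as \cite[Theorem 1]{GM}.

\begin{theorem}[Nesterenko, 1985]\label{t:nesterenko}
  Fix $\beta\geq\alpha>0$ and $c_1,c_2,\e>0$. Let positive numbers $t_1,t_2,\ldots$ increase to infinity in such a way that
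  \begin{equation}\label{eq:t_k}
    \limsup_{k\to\infty}\frac{\log t_{k+1}}{\log t_k}=1.
  \end{equation}
  Assume that for all large $k$ the system
  \begin{equation}\label{eq:hypothesis}
    r(\vec x)\leq t_k,\qquad
    c_1t_k^{-\beta}\leq h(\vec x)\leq c_2t_k^{-\alpha}
  \end{equation}
  has a solution $\vec x\in\Z^{n+1}$. If $1\leq d<(1+\beta)/(1+\beta-\alpha)$, then all $d$-dimensional subspaces $\cL\subset\R^{n+1}$ defined over $\Q$ satisfy
  \[
    \varphi(\cL)\geq c_3H(\cL)^{-\delta-\e},\qquad
    \delta=\frac{1+\beta}{1+\beta-d(1+\beta-\alpha)}\,,
  \]
  with a constant $c_3>0$ independent of $\cL$.
\end{theorem}

\subsection{Proof by covering}

Put $\kappa=d-(d-1)\mu$. For $\mu=(1+\beta)/\alpha$ we have $\mu>1$, $\kappa>0$ and $\mu/\kappa=\delta$. So we can fix $\mu>(1+\beta)/\alpha$ such that $\kappa>0$ and $\mu/\kappa\leq\delta+\e$.

\paragraph{Step 1: Checking \eqref{eq:slope}.}

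For a small $s>0$ take the least $k$ with $c_2t_k^{-\alpha}\leq s$. As $s\to0$, we have $k\to\infty$ and $t_{k-1}<(c_2/s)^{1/\alpha}\leq t_k$, whence $t_k=s^{-1/\alpha+o(1)}$ by \eqref{eq:t_k}. Thus, for all $s$ not exceeding some $s_0>0$, a solution of \eqref{eq:hypothesis} satisfies
\[
  0<h(\vec x)\leq s,\qquad
  r(\vec x)/h(\vec x)\leq c_1^{-1}t_k^{1+\beta}\leq s^{-\mu}.
\]

\paragraph{Step 2: Choosing the cylinder.}

By Lemma \ref{l:covering} we may apply Lemma \ref{l:volume} with any $s\leq s_0$ and $R=Bs^{1-\mu}$. This gives
\[
  2^dB^{d-1}H(\cL)s^{\kappa}\big(1+Bs^{-\mu}\varphi(\cL)\big)\geq1.
\]
Fix $c\in(0,s_0]$ with $2^dB^{d-1}c^\kappa\leq1/2$ and take $s=cH(\cL)^{-1/\kappa}\leq s_0$. Then the expression in large parentheses is at least $2$, that is,
\[
  \varphi(\cL)\geq B^{-1}s^\mu=B^{-1}c^\mu H(\cL)^{-\mu/\kappa}\geq B^{-1}c^\mu H(\cL)^{-\delta-\e}.
\]
Theorem \ref{t:nesterenko} is proved. \qed

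\subsection{The linear independence criterion by counting}

The left-hand side of \eqref{eq:criterion} is the least dimension of a rational subspace containing $\ell$, so \eqref{eq:criterion} follows from Theorem \ref{t:nesterenko}. If only \eqref{eq:criterion} is needed, Lemma \ref{l:volume} can be replaced with counting the values of $F$.

Let $d$ be the left-hand side of \eqref{eq:criterion}. The form $F$ is a homomorphism of $\Z^{n+1}$ onto a group isomorphic to $\Z^d$, so it takes $O(R^d)$ values at the integer points with $|\vec x|\leq3R$, as $R\to\infty$. Now take any $\mu>(1+\beta)/\alpha$, a small $s$, and $R=Bs^{1-\mu}$. By Step 1 and Lemma \ref{l:covering}, for each $\tau\in[0,R]$ there is an integer point $\vec x$ with $\tau\vec u-\vec x\in\cC(s,R)$. It satisfies $|\vec x|\leq3R$ and $|\langle\vec u,\vec x\rangle-\tau|\leq s$. Since $F$ is proportional to $\langle\vec u,\cdot\,\rangle$, it takes at least $R/(2s)$ values at such points. Hence $s^{-1}\ll R^{d-1}$. Letting $s\to0$, we get $d\geq\mu/(\mu-1)$, and letting $\mu\to(1+\beta)/\alpha$, we get \eqref{eq:criterion}.

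\section{Inequalities by Schmidt and Summerer}\label{sec:SS}

Here no covering is required. Zero is a nearest integer to every number in $[-1/2,1/2]$, so for $\vec v,\vec x\in\Z^{n+1}$ relation \eqref{eq:product} gives
\begin{equation}\label{eq:nearest}
  h(\vec v)h(\vec x)\leq1/2\implies h(\vec v)h(\vec x)\leq r(\vec v)r(\vec x).
\end{equation}
This remark is not new. It is used in \cite{FZ,C,FR}, and it is the essence of the empty cylinder lemma of \cite{GM}. The simplification is that we take $\vec x$ straight from the definition of the uniform exponent. This removes from the proof in \cite{GM} the minimal cylinder, the study of its boundary, and the appeals to Minkowski's theorem and to Khintchine's inequalities.

Let $1,\theta_1,\ldots,\theta_n$ be linearly independent over $\Q$. All the points below are nonzero integer points, so $h$ and $r$ are positive at them. We have $h(\vec x)\asymp|F(\vec x)|$ and $r(\vec x)\asymp\max_i|x_0\theta_i-x_i|$. If one of $h(\vec x)$, $r(\vec x)$ tends to zero, then the other is comparable to $|\vec x|$ and tends to infinity. Hence, writing $r(\vec x)=h(\vec x)^{-\gamma(\vec x)}$, we can restate Definition \ref{def:exponents} for the regular exponents as
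\begin{equation}\label{eq:regular}
  \lambda=\limsup_{r(\vec x)\to0}\gamma(\vec x),\qquad
  \omega^{-1}=\liminf_{h(\vec x)\to0}\gamma(\vec x).
\end{equation}
As for the uniform exponents, the system
\begin{equation}\label{eq:uniform}
  h(\vec x)\leq s,\qquad r(\vec x)\leq s^{-a}
\end{equation}
is soluble for all small $s$ if $a>\hat\omega^{-1}$, and for all large $s$ if $0<a<\hat\lambda$.

\begin{proof}[Proof of \eqref{eq:SS}]
  Given $\vec v$, put $s=1/(2h(\vec v))$. If $\vec x$ satisfies \eqref{eq:uniform} and $h(\vec x)\geq r(\vec x)^{-b}$ with $b>-1$, then \eqref{eq:nearest} yields
  \begin{equation}\label{eq:chain}
    h(\vec v)^{1+\gamma(\vec v)}=
    \frac{h(\vec v)}{r(\vec v)}\leq
    \frac{r(\vec x)}{h(\vec x)}\leq
    r(\vec x)^{1+b}\leq
    \big(2h(\vec v)\big)^{a(1+b)}.
  \end{equation}

  For the first inequality we may assume that $\omega<\infty$. Take $a>\hat\omega^{-1}$, $b>\omega$, and let $r(\vec v)\to0$. Then $h(\vec v)\to\infty$ and $s\to0$. So \eqref{eq:uniform} has solutions with $h(\vec x)\to0$, and by \eqref{eq:regular} they eventually satisfy $h(\vec x)\geq r(\vec x)^{-b}$. Now \eqref{eq:chain} gives $1+\lambda\leq a(1+b)$. It remains to let $a\to\hat\omega^{-1}$, $b\to\omega$.

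  For the second inequality take $0<a<\hat\lambda$, $-1<b<\lambda^{-1}$, and let $h(\vec v)\to0$. Then $s\to\infty$. So \eqref{eq:uniform} has solutions with $r(\vec x)\to0$, and by \eqref{eq:regular} they eventually satisfy $h(\vec x)\geq r(\vec x)^{-b}$. This time $\log h(\vec v)\to-\infty$, and \eqref{eq:chain} gives $1+\omega^{-1}\geq a(1+b)$. It remains to let $a\to\hat\lambda$, $b\to\lambda^{-1}$.
\end{proof}

\end{document}
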